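\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\li}{\le_{\mathrm{inc}}}
\newcommand{\ol}{\overline}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\BM}{\operatorname{BM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The stationary horizon without exit point estimates]{The stationary horizon and the KPZ fixed point: a proof without exit point estimates}
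\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary horizon (SH) couples two-sided Brownian motions of all drifts. Busani, Sepp\"al\"ainen and Sorensen proved that SH is invariant under the KPZ fixed point, that it attracts initial data with matching asymptotic slopes, and that no other invariant law has these slopes. We give a short proof of the whole theorem. The directed landscape enters only through its construction from Brownian last-passage percolation and its parabolic bound. Invariance in the prelimit is read off from the definition of SH. The passage to the limit needs no estimate on the prelimiting model, because a distant exit point would force a large increment on a function already known to be a Brownian motion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coupled invariant laws of the KPZ fixed point}
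The \emph{KPZ fixed point} \cite{MQR} is the Markov process expected to govern growing one-dimensional interfaces on large scales. It is driven, through a variational formula \cite{NQR}, by the \emph{directed landscape} (DL) of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. This formula lets many initial conditions evolve in one environment. For a single recentered interface, Brownian motion with any drift is invariant \cite{MQR,Pim1,Pim2}. For several interfaces, the same role is played by the \emph{stationary horizon} (SH), constructed by Busani \cite{Bus} and by Sepp\"al\"ainen and Sorensen \cite{SS}.

The precise statement is Theorem 2.1 of Busani, Sepp\"al\"ainen and Sorensen \cite{BSS}, reproduced below as Theorem~\ref{thm:main}. It is the foundation of that paper: it gives the law of the Busemann process of DL, from which the results on semi-infinite geodesics are then derived. We give a new proof of this theorem and recover the joint law of the Busemann limits. We do not revisit the geometric applications.

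\subsection{Earlier proofs}
The natural route to invariance is to take a last-passage percolation (LPP) model with a known coupled invariant law and let it converge to DL. The obstacle is that the convergence is only locally uniform, while the variational formula maximizes over the whole line. The maximizers, called \emph{exit points}, must be kept from escaping to infinity.

The proof in \cite{BSS} uses exponential LPP. It needs the coupled invariant laws of Fan and Sepp\"al\"ainen \cite{FS}, their convergence to SH \cite{Bus}, the convergence of the model to DL \cite{DV1}, and tail bounds for exit points \cite{EJS}, transferred from the quadrant to the half-plane.

The closest earlier work, and the simplest proof that we know of, is in Sorensen's thesis \cite{Sor}. It uses Brownian LPP (BLPP), for which SH is invariant before any limit is taken \cite{SS}, and it proves quantitative exit point bounds for that model. Tightness of exit points is likewise a separate hypothesis, checked model by model, in the convergence criterion for LPP models of \cite{BSS2}. Dauvergne and Vir\'ag \cite{DV2} extend SH to multi-path Busemann functions, using the theory of disjoint optimizers.

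\subsection{The present argument}
We follow \cite{Sor} in using BLPP. The proof has three steps.

First, we observe that invariance under BLPP is already contained in the definition of SH. Write down the law of $k+1$ coordinates of SH and delete the one with the lowest drift. What remains is one step of BLPP applied to the other $k$. The invariance itself is known \cite{SS,Sor}; the observation only spares us a proof of it.

Second, and this is the main point, tightness of the exit points follows from invariance. If the exit point for the endpoint $y$ lies beyond $R$, the quadrangle inequality shows that the evolved profile rises over $[y,y+1]$ by at least as much as the passage time from the single point $R$. In the limit the latter rise is about $2R/t$. The former is a Gaussian variable whose law does not depend on the scaling parameter. So the event is unlikely. The comparison used here is standard (see \cite{Pim1,Pim2}), and it is usually applied to deduce bounds on increments from bounds on exit points. We apply it in the opposite direction, which removes the exit point estimates altogether. A related soft argument of Aggarwal, Corwin and Hegde \cite{ACH} combines monotonicity with one-point convergence of the stationary height. No such convergence is assumed here.

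Third, attractiveness comes from trapping the solution between two stationary ones. This idea is taken from \cite{BSS}, where it is traced to Bakhtin, Cator and Khanin \cite{BCK}. We only shorten its implementation, by rescaling the variational problem.

\subsection{Inputs}
Besides the definition of SH, we use two results of \cite{DOV}, stated as Theorems~\ref{thm:conv} and~\ref{thm:bound}: the limit that constructs the Airy sheet, and the parabolic bound on DL. No lemma of \cite{BSS} is used. Nor do we assume the invariance of a single Brownian motion, which is the case $k=1$ of the proof.

\subsection{Organization of the paper}
Section~\ref{sec:model} has the definitions and the theorem. Invariance is proved in Section~\ref{sec:inv}, and attractiveness and uniqueness in Section~\ref{sec:att}. Appendix~\ref{sec:app} is not needed for the proof. It rederives the first step from Burke's theorem, to show that no difficulty is concealed in the existence of SH.

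\section{Model and main theorem}\label{sec:model}

\subsection{Notation}
\begin{enumerate}[label=\rm(\roman*)]\itemsep=2pt
\item $C(\R)$ carries the topology of locally uniform convergence, and $D(\R,C(\R))$ is the Skorokhod space of cadlag paths in $C(\R)$.
\item The recentering of a function $f$ is $\ol f=f-f(0)$.
\item $f\li g$ on an interval means that $g-f$ is nondecreasing there.
\item $\BM(\xi)$ is the law of $x\mapsto\sqrt2\,b(x)+2\xi x$, where $b$ is a two-sided standard Brownian motion.
\item A \emph{kernel} is a function $K:\R^2\to\R\cup\{-\infty\}$. It acts on functions by
\[
Kf(y)=\sup_{x\in\R}\{f(x)+K(x,y)\}.
\]
When $Kf(y)$ is finite, any $x$ that attains the supremum is an \emph{exit point} of $Kf(y)$. We write $K^Rf(y)$ for the supremum restricted to $|x|\le R$.
\end{enumerate}

\subsection{Brownian LPP and the directed landscape}
For a tuple $f=(f_1,\dots,f_n)$ of continuous functions and $x\le y$, set
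\begin{equation}\label{lpp}
f[x\to y]=\max_{x=x_0\le x_1\le\dots\le x_n=y}\ \sum_{j=1}^n\bigl(f_j(x_j)-f_j(x_{j-1})\bigr).
\end{equation}
For $x>y$ the value is $-\infty$.

\begin{theorem}[{\cite[Theorem 1.3]{DOV}}]\label{thm:conv}
Let $W=(W_1,\dots,W_n)$ be independent two-sided standard Brownian motions. As $n\to\infty$,
\[
\Ss_n(x,y)=n^{1/6}\,W\bigl[2xn^{-1/3}\to1+2yn^{-1/3}\bigr]-2n^{2/3}-2(y-x)n^{1/3}
\]
converges in distribution, uniformly on compact subsets of $\R^2$, to a continuous random function $\Ss$, the Airy sheet.
\end{theorem}

The directed landscape is a continuous random function $\Ll(x,s;y,t)$ of $x,y\in\R$ and $s<t$. By its definition \cite[Definition 1.4]{DOV}, the kernel $(x,y)\mapsto\Ll(x,s;y,s+t)$ has the law of $t^{1/3}\Ss(t^{-2/3}x,t^{-2/3}y)$. Abbreviate $\Ll_t(x,y)=\Ll(x,0;y,t)$.

\begin{theorem}[{\cite[Corollary 10.7]{DOV}}]\label{thm:bound}
There is an almost surely finite $C$ such that, for all $x,y\in\R$ and $t>0$, with $r=(x^2+y^2+t^2)^{1/2}$,
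\[
\Bigl|\Ll_t(x,y)+\frac{(x-y)^2}{t}\Bigr|\le Ct^{1/3}\log^{4/3}\Bigl(\frac{2(r+2)}{t}\Bigr)\log^{2/3}(r+2).
\]
\end{theorem}

We need only the following weaker form, with a larger $C$:
\begin{equation}\label{bound}
\Bigl|\Ll_t(x,y)+\frac{(x-y)^2}{t}\Bigr|\le C\,(1+t+|x|+|y|)^{1/2}.
\end{equation}

\subsection{KPZ fixed point}\label{sec:fp}
Let $\UC$ be the space of upper semicontinuous functions $\h:\R\to\R\cup\{-\infty\}$ that are finite somewhere and satisfy $\h(x)\le A(1+|x|)$ for some $A$. Its topology is local Hausdorff convergence of hypographs, which for continuous functions is locally uniform convergence. The KPZ fixed point started from $\h\in\UC$ is, at time $t>0$, the function $\Ll_t\h$.

Fix $t,a>0$. By \eqref{bound}, $\h(x)+\Ll_t(x,y)\to-\infty$ as $|x|\to\infty$, uniformly over $|y|\le a$. Hence exit points of $\Ll_t\h(y)$ exist, and for $|y|\le a$ they lie in a common interval $[-R,R]$. It follows that $\Ll_t\h$ is finite and continuous. One $R$ serves all $\h$ with $\h(0)=0$ and a given constant $A$.

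For $\xi\in\R$, we say that $\h\in\UC$ satisfies the \emph{drift condition with parameter $\xi$} if
\begin{equation}\label{drift}
\begin{aligned}
&\limsup_{|x|\to\infty}\h(x)/|x|\le0 &&\text{when }\xi=0,\\
&\lim_{x\to+\infty}\h(x)/x=2\xi\ \text{ and }\ \limsup_{x\to-\infty}\h(x)/|x|<2\xi &&\text{when }\xi>0,\\
&\lim_{x\to-\infty}\h(x)/x=2\xi\ \text{ and }\ \limsup_{x\to+\infty}\h(x)/|x|<2|\xi| &&\text{when }\xi<0.
\end{aligned}
\end{equation}
This is the condition of \cite{BSS}. A sample of $\BM(\xi)$ satisfies it almost surely.

\subsection{Stationary horizon}
For $f,g\in C(\R)$ define the queuing map
\[
Q_fg(y)=\sup_{x\le y}\{g(x)+f(y)-f(x)\}.
\]
If $f$ and $g$ have asymptotic slopes at $-\infty$ and that of $g$ is the larger, then $Q_fg$ is finite and continuous, and has the slope of $g$ at $-\infty$. Note that $Q_f$ depends only on the increments of $f$, and that $Q_f(g+c)=Q_fg+c$ for constants $c$.

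\begin{definition}[\cite{Bus,SS}]\label{def:SH}
The stationary horizon is the process $G=\{G_\xi\}_{\xi\in\R}$ with paths in $D(\R,C(\R))$ such that, for all $k$ and $\xi_1<\dots<\xi_k$,
\begin{equation}\label{SH}
(G_{\xi_1},\dots,G_{\xi_k})\deq\Bigl(f_1,\ \ol{Q_{f_1}f_2},\ \dots,\ \ol{Q_{f_1}\cdots Q_{f_{k-1}}f_k}\Bigr),
\end{equation}
where $f_1,\dots,f_k$ are independent and $f_i\sim\BM(\xi_i)$.
\end{definition}

In the notation of \cite[Appendix D]{BSS}, $\ol{Q_fg}=\Phi(f,g)$ when $f(0)=g(0)=0$, and the right side of \eqref{SH} is $\Phi^k(f_1,\dots,f_k)$.

Call a law $\mu$ on $\UC^k$ \emph{invariant} if $(\ol{\Ll_t\h^1},\dots,\ol{\Ll_t\h^k})\sim\mu$ for all $t>0$ whenever $(\h^1,\dots,\h^k)\sim\mu$ is independent of $\Ll$.

\begin{theorem}[{\cite[Theorem 2.1]{BSS}}]\label{thm:main}
Let $G$ be independent of $\{\Ll_t\}_{t>0}$, and let $\xi_1<\dots<\xi_k$.

\smallskip
{\rm(Invariance)} For every $t>0$, $\{\ol{\Ll_tG_\xi}\}_{\xi\in\R}$ is a random element of $D(\R,C(\R))$ with the law of $G$.

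\smallskip
{\rm(Attractiveness)} Let $\h^1,\dots,\h^k$ be random elements of $\UC$, with arbitrary dependence on $(G,\Ll)$. Suppose that almost surely each $\h^i$ satisfies \eqref{drift} with parameter $\xi_i$. Then for every $a>0$,
\begin{equation}\label{attract}
\lim_{t\to\infty}\Pp\bigl(\ol{\Ll_t\h^i}=\ol{\Ll_tG_{\xi_i}}\text{ on }[-a,a]\text{ for }1\le i\le k\bigr)=1.
\end{equation}
In particular, $(\ol{\Ll_t\h^i})_{i\le k}\Longrightarrow(G_{\xi_i})_{i\le k}$ in $C(\R)^k$, and hence in $\UC^k$.

\smallskip
{\rm(Uniqueness)} The law of $(G_{\xi_1},\dots,G_{\xi_k})$ is the only invariant law on $\UC^k$ under which, for each $i$, the $i$th coordinate almost surely satisfies \eqref{drift} with parameter $\xi_i$.
\end{theorem}

The proof also gives the limit law of point-to-point passage time differences.

\begin{corollary}\label{cor:buse}
For $\xi_1<\dots<\xi_k$, as $t\to\infty$,
\[
\bigl(\Ll(\xi_it,-t;\,\cdot\,,0)-\Ll(\xi_it,-t;0,0)\bigr)_{i\le k}\Longrightarrow(G_{\xi_i})_{i\le k}\qquad\text{in }C(\R)^k.
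\]
\end{corollary}

\begin{remark}
Up to a reversal of time, the limits of these differences are the Busemann functions of Rahman and Vir\'ag \cite{RV}. Thus the corollary says that the Busemann functions of DL along a time level are jointly distributed as SH.
\end{remark}

\section{Invariance of the stationary horizon}\label{sec:inv}

We begin with what Definition~\ref{def:SH} gives directly.

\begin{lemma}\label{lem:SH}
Let $\xi_1<\dots<\xi_k$.
\begin{enumerate}[label=\rm(\roman*),ref=\rm(\roman*)]\itemsep=2pt
\item\label{it:queue} If $\eta<\xi_1$ and $B\sim\BM(\eta)$ is independent of $G$, then $(\ol{Q_BG_{\xi_i}})_{i\le k}\deq(G_{\xi_i})_{i\le k}$.
\item\label{it:shift} For $c\in\R$, $(G_{\xi_i}(c+\cdot)-G_{\xi_i}(c))_{i\le k}\deq(G_{\xi_i})_{i\le k}$.
\item\label{it:order} $G_\xi\sim\BM(\xi)$ for each $\xi$. Almost surely, $G_\alpha\li G_\beta$ on $\R$ for all $\alpha<\beta$.
\item\label{it:stick} For $\xi\in\R$ and $a>0$, $\Pp(G_{\xi-\delta}=G_{\xi+\delta}\text{ on }[-a,a])\to1$ as $\delta\searrow0$.
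\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item~\ref{it:queue}:} Write \eqref{SH} for the $k+1$ parameters $\eta<\xi_1<\dots<\xi_k$, with inputs $B,f_1,\dots,f_k$, and delete the first coordinate. On the left this leaves $(G_{\xi_i})_{i\le k}$. On the right it leaves $g\mapsto\ol{Q_Bg}$ applied to each entry of the right side of \eqref{SH}. That vector is independent of $B$ and has the law of $(G_{\xi_i})_{i\le k}$.

\smallskip\noindent\textbf{Item~\ref{it:shift}:} Translating $f$ and $g$ translates $Q_fg$, and the $f_i$ have stationary increments.

\smallskip\noindent\textbf{Items~\ref{it:order} and~\ref{it:stick}:} The marginal law is the case $k=1$ of \eqref{SH}. The case $k=2$ gives
\[
G_\beta-G_\alpha\deq\ol M,\qquad M(y)=\sup_{x\le y}\{2b(x)+2(\beta-\alpha)x\},
\]
with $b$ a two-sided standard Brownian motion. Since $M$ is nondecreasing, the ordering holds almost surely for all rational $\alpha<\beta$, and then for all $\alpha<\beta$ by right-continuity. If $\beta-\alpha=2\delta$, then $M$ is constant on $[-a,a]$ as soon as
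\[
\sup_{x\le-a}\{2b(x)+4\delta x\}\ge\max_{|x|\le a}2b(x)+4\delta a.
\]
As $\delta\searrow0$, the left side increases to $+\infty$ almost surely and the right side stays bounded.
\end{proof}

Now fix $t>0$. We iterate Item~\ref{it:queue} $n$ times with a very negative drift, in the parametrization of BLPP used in \cite{DV2}. With $W$ as in Theorem~\ref{thm:conv} and independent of $G$, set
\[
\lambda_n=(n/t)^{1/3},\qquad c_n=t\lambda_n/2,\qquad B_j(x)=\sqrt{2c_n}\,W_j(x/c_n)-2\lambda_nx.
\]
Then $B_1,\dots,B_n$ are independent with law $\BM(-\lambda_n)$. Define the kernel
\[
K_n(x,y)=B[x\to y+c_n]-t\lambda_n^2.
\]
The drift contributes $-2\lambda_n(y-x)-t\lambda_n^2$ to $B[x\to y+c_n]$, and $\sqrt{2c_n}=t^{1/3}n^{1/6}$. Hence $K_n(x,y)=t^{1/3}\Ss_n(t^{-2/3}x,t^{-2/3}y)$, and Theorem~\ref{thm:conv} reads
\begin{equation}\label{Kconv}
K_n\Longrightarrow\Ll_t\quad\text{uniformly on compact sets.}
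\end{equation}
On the other hand, $K_ng(y)=(Q_{B_n}\cdots Q_{B_1}g)(y+c_n)-t\lambda_n^2$ by \eqref{lpp}. So Lemma~\ref{lem:SH}\ref{it:queue}--\ref{it:shift} give
\begin{equation}\label{Kinv}
(\ol{K_nG_{\xi_i}})_{i\le k}\deq(G_{\xi_i})_{i\le k}\qquad\text{as soon as }-\lambda_n<\xi_1.
\end{equation}

To pass to the limit in \eqref{Kinv} we use one deterministic fact, the \emph{quadrangle inequality}:
\begin{equation}\label{quad}
K(z,y')+K(w,y)\ge K(z,y)+K(w,y')\qquad\text{whenever }(z-w)(y'-y)\ge0.
\end{equation}
It holds for \eqref{lpp}. Indeed, by symmetry take $w\le z$ and $y\le y'$, and suppose that the right side is finite. Given sequences $(x_j)$ from $z$ to $y$ and $(x_j')$ from $w$ to $y'$, the sequence $(x_j\vee x_j')$ runs from $z$ to $y'$ and $(x_j\wedge x_j')$ runs from $w$ to $y$. The combined weight is unchanged, since the weight is a sum of functions of one coordinate each. Thus $K_n$ satisfies \eqref{quad}. By \eqref{Kconv} so does $\Ll_t$, almost surely for each $t$, and then for all $t$ at once by continuity.

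\begin{lemma}\label{lem:cross}
Let $K$ satisfy \eqref{quad}, let $z$ be an exit point of $Kf(y)$, and let $K(w,y)$ be finite. If $(z-w)(y'-y)\ge0$, then
\begin{equation}\label{cross}
Kf(y')-Kf(y)\ge K(w,y')-K(w,y).
\end{equation}
\end{lemma}

\begin{proof}
$Kf(y')+K(w,y)\ge f(z)+K(z,y')+K(w,y)\ge f(z)+K(z,y)+K(w,y')=Kf(y)+K(w,y')$.
\end{proof}

The next lemma takes the place of the exit point estimates.

\begin{lemma}\label{lem:tight}
For all $\xi,y\in\R$,
\[
\lim_{R\to\infty}\,\limsup_{n\to\infty}\,\Pp\bigl(K_nG_\xi(y)\ne K_n^RG_\xi(y)\bigr)=0.
\]
\end{lemma}

\begin{proof}
Fix $R>0$, and take $n$ so large that $\xi+\lambda_n>0$ and $R\le y-1+c_n$. The function $x\mapsto G_\xi(x)+K_n(x,y)$ is continuous on $(-\infty,y+c_n]$, and equals $2(\xi+\lambda_n)x+o(|x|)$ as $x\to-\infty$. So $K_nG_\xi(y)$ has an exit point $z$. On the event in the lemma, $\sigma z>R$ for some sign $\sigma\in\{-1,1\}$. Then \eqref{cross}, with $w=\sigma R$ and $y'=y+\sigma$, gives
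\[
K_nG_\xi(y+\sigma)-K_nG_\xi(y)\ \ge\ K_n(\sigma R,y+\sigma)-K_n(\sigma R,y).
\]
Hence either the left side is at least $R/t$, or the right side is at most $R/t$. By \eqref{Kinv}, the left side has the law of $G_\xi(\sigma)$ for every such $n$. By \eqref{Kconv}, the right side converges in distribution to
\[
\Delta_R^\sigma=\Ll_t(\sigma R,y+\sigma)-\Ll_t(\sigma R,y).
\]
The upper limit in $n$ is therefore at most
\[
\sum_{\sigma=\pm1}\Bigl[\Pp\bigl(G_\xi(\sigma)\ge R/t\bigr)+\Pp\bigl(\Delta_R^\sigma\le R/t\bigr)\Bigr].
\]
By \eqref{bound}, $\Delta_R^\sigma=2R/t+O(R^{1/2})$ almost surely as $R\to\infty$. So all four probabilities tend to zero.
\end{proof}

\begin{proof}[Proof of invariance in Theorem~\ref{thm:main}]
Fix $\xi_1<\dots<\xi_k$ and a finite set $Y\subset\R$ that contains $0$. The vectors below are indexed by $i\le k$ and $y\in Y$. For fixed $R$, \eqref{Kconv} and independence give $(K_n^RG_{\xi_i}(y))\Longrightarrow(\Ll_t^RG_{\xi_i}(y))$, because a maximum over $[-R,R]$ is a continuous functional. As $R\to\infty$, the last vector converges almost surely to $(\Ll_tG_{\xi_i}(y))$. Lemma~\ref{lem:tight} allows the two limits to be exchanged \cite[Theorem 3.2]{Bil}, so
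\[
\bigl(K_nG_{\xi_i}(y)\bigr)\Longrightarrow\bigl(\Ll_tG_{\xi_i}(y)\bigr).
\]
Subtract the values at $y=0$ and use \eqref{Kinv}. This gives $(\ol{\Ll_tG_{\xi_i}}(y))\deq(G_{\xi_i}(y))$.

The evaluations at pairs $(\xi,y)$ generate the Borel $\sigma$-algebra of $D(\R,C(\R))$, so it only remains to see that $\xi\mapsto\Ll_tG_\xi$ is cadlag. Let $\alpha<\beta$ and $a>0$. For $\xi\in[\alpha,\beta]$, Lemma~\ref{lem:SH}\ref{it:order} places $G_\xi(x)$ between $G_\alpha(x)$ and $G_\beta(x)$, so these functions share a linear upper bound. By Section~\ref{sec:fp}, one random interval $[-R,R]$ contains all their exit points for $|y|\le a$. Hence
\[
\sup_{|y|\le a}|\Ll_tG_\xi(y)-\Ll_tG_{\xi'}(y)|\le\sup_{|x|\le R}|G_\xi(x)-G_{\xi'}(x)|\qquad\text{for }\xi,\xi'\in[\alpha,\beta].
\]
Right-continuity and the existence of left limits are thus inherited from $G$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:tight} uses nothing about BLPP except that exit points exist, that the kernels satisfy \eqref{quad} and converge locally to $\Ll_t$, and that the increments of the evolved profile are tight.
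\end{remark}

\section{Attractiveness and uniqueness}\label{sec:att}

For large $t$ the exit points need only be located to first order. The next lemma is deterministic, which is why the initial data may depend on $\Ll$ in any way.

\begin{lemma}\label{lem:lln}
Assume \eqref{bound}. Let $\h\in\UC$ satisfy \eqref{drift} with parameter $\xi$, and let $a,\ve>0$. For all large enough $t$, every exit point $z$ of $\Ll_t\h(y)$ with $|y|\le a$ satisfies $|z/t-\xi|<\ve$.
\end{lemma}

\begin{proof}
The bound \eqref{bound} is unchanged by $(x,y)\mapsto(-x,-y)$, so we may assume $\xi\ge0$. It gives a constant $C'$ such that, for $t\ge1$, $|y|\le a$ and $u\in\R$,
\begin{equation}\label{scaled}
\bigl|t^{-1}\Ll_t(tu,y)+u^2\bigr|\le C't^{-1/2}(1+|u|).
\end{equation}
Test the supremum $\Ll_t\h(y)$ at $x=\xi t$ if $\xi>0$, and at a fixed point where $\h$ is finite if $\xi=0$. In both cases, uniformly over $|y|\le a$,
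\begin{equation}\label{lower}
t^{-1}\Ll_t\h(y)\ge\xi^2-o(1)\qquad\text{as }t\to\infty.
\end{equation}

By \eqref{drift}, there is $\gamma$ with $\limsup_{x\to-\infty}\h(x)/|x|\le2\gamma$, where $0\le\gamma<\xi$ if $\xi>0$, and $\gamma=0$ if $\xi=0$. The function $\phi(u)=2\xi u^++2\gamma u^--u^2$ attains its maximum $\xi^2$ only at $u=\xi$, and tends to $-\infty$ quadratically. So there is $\kappa>0$ such that
\[
\phi(u)\le\xi^2-3\kappa(1+|u|)\qquad\text{whenever }|u-\xi|\ge\ve.
\]
Since $\h$ is bounded above on compact sets, $\h(x)\le2\xi x^++2\gamma x^-+\kappa|x|+A$ for some $A$ and all $x$. Combining this with \eqref{scaled}, for large $t$, $|y|\le a$ and $|u-\xi|\ge\ve$,
\[
t^{-1}\bigl[\h(tu)+\Ll_t(tu,y)\bigr]\le\phi(u)+2\kappa(1+|u|)\le\xi^2-\kappa.
\]
By \eqref{lower}, no such $tu$ is an exit point once $t$ is large.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
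\textbf{Attractiveness:} By a union bound, it suffices to prove \eqref{attract} for one pair $(\h,\xi)=(\h^i,\xi_i)$. Fix $\delta>0$ and put $w_\pm=(\xi\pm\delta)t$. Apply Lemma~\ref{lem:lln} with $\ve=\delta$ to each of $G_{\xi-2\delta}$, $\h$, $G_\xi$ and $G_{\xi+2\delta}$. Almost surely, for all large $t$ and all $|y|\le a$, the exit points of $G_{\xi-2\delta}$ lie below $w_-$, those of $\h$ and $G_\xi$ lie between $w_-$ and $w_+$, and those of $G_{\xi+2\delta}$ lie above $w_+$.

If the exit points of a function $f$ are at least $w$ for all $|y|\le a$, then \eqref{cross} with $y'>y$ says that $\Ll_t(w,\cdot)\li\Ll_tf$ on $[-a,a]$. If they are at most $w$, then \eqref{cross} with $y'<y$ gives the reverse order. Therefore, with probability tending to one as $t\to\infty$, both $f=\h$ and $f=G_\xi$ satisfy
\begin{equation}\label{chain}
\Ll_tG_{\xi-2\delta}\ \li\ \Ll_t(w_-,\cdot)\ \li\ \Ll_tf\ \li\ \Ll_t(w_+,\cdot)\ \li\ \Ll_tG_{\xi+2\delta}\qquad\text{on }[-a,a].
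\end{equation}
When the two ends of this chain have the same recentering on $[-a,a]$, so do all its members. By invariance, the probability that the two ends agree in this sense does not depend on $t$, and
\[
\liminf_{t\to\infty}\Pp\bigl(\ol{\Ll_t\h}=\ol{\Ll_tG_\xi}\text{ on }[-a,a]\bigr)\ge\Pp\bigl(G_{\xi-2\delta}=G_{\xi+2\delta}\text{ on }[-a,a]\bigr).
\]
Let $\delta\searrow0$ and use Lemma~\ref{lem:SH}\ref{it:stick} to obtain \eqref{attract}. The convergence in distribution follows, because $a$ is arbitrary and $(\ol{\Ll_tG_{\xi_i}})_{i\le k}$ has the law of $(G_{\xi_i})_{i\le k}$ for every $t$.

\smallskip\noindent\textbf{Uniqueness:} The law of $(G_{\xi_i})_{i\le k}$ is invariant and satisfies the drift conditions. Let $\mu$ be any law with these two properties, and take $(\h^i)_{i\le k}\sim\mu$ independent of $(G,\Ll)$. Then $(\ol{\Ll_t\h^i})_{i\le k}$ has law $\mu$ for all $t$ and converges in distribution to $(G_{\xi_i})_{i\le k}$. So the two laws coincide.
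\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:buse}]
The vector in the corollary has the law of $(\ol{\Ll_t(\xi_it,\cdot)})_{i\le k}$. By \eqref{quad}, $\Ll_t(w_-,\cdot)\li\Ll_t(\xi t,\cdot)\li\Ll_t(w_+,\cdot)$. So $\Ll_t(\xi t,\cdot)$ can take the middle place in \eqref{chain}, and the proof of attractiveness applies to it unchanged.
\end{proof}

\appendix

\section{Consistency of the queuing marginals}\label{sec:app}

Lemma~\ref{lem:SH}\ref{it:queue} was deduced from the fact that the laws \eqref{SH} are the marginals of a single process. Here we check it for these laws directly. The argument is not new. It is the multiline method of Ferrari and Martin \cite{FM}, adapted to LPP in \cite{FS,SS}, and \eqref{swap} is the two-line case of the last-passage isometry in \cite{DOV}. The only probabilistic input is the Brownian form of Burke's theorem.

\begin{theorem}[\cite{HW,OY}]\label{thm:burke}
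Let $\eta<\xi$, and let $B\sim\BM(\eta)$ and $f\sim\BM(\xi)$ be independent. Put $U=f-B$ and $M(y)=\sup_{x\le y}U(x)$. Then $B'=f-\ol M$ and $f'=B+\ol M$ are independent, with $B'\sim\BM(\eta)$ and $f'\sim\BM(\xi)$.
\end{theorem}

In this notation $f'=\ol{Q_Bf}$. We claim that
\begin{equation}\label{swap}
Q_BQ_f=Q_{f'}Q_{B'}.
\end{equation}
For $x\le y$, the kernels of the two sides are
\[
B(y)-f(x)+\max_{[x,y]}U\qquad\text{and}\qquad B(y)-f(x)+M(x)+M(y)+\max_{[x,y]}(U-2M).
\]
If $M(x)=M(y)$, then $M$ is constant on $[x,y]$ and the kernels agree. Otherwise $\max_{[x,y]}U=M(y)$. Also $U-2M\le-M(x)$ on $[x,y]$, with equality at the first point where $U$ reaches $M(x)$. So the kernels agree in this case too.

Now let $\eta<\xi_1<\dots<\xi_k$, and let $B\sim\BM(\eta)$ and $f_i\sim\BM(\xi_i)$ be independent. Set $B^0=B$. For $j=1,\dots,k$ in turn, let $(B^j,f_j')$ be the output of Theorem~\ref{thm:burke} for the pair $(B^{j-1},f_j)$. After step $j$, the functions $f_1',\dots,f_j',B^j,f_{j+1},\dots,f_k$ are independent, with $B^j\sim\BM(\eta)$ and $f_i'\sim\BM(\xi_i)$. Thus $(f_i')_{i\le k}\deq(f_i)_{i\le k}$. Applying \eqref{swap} $i-1$ times,
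\[
\ol{Q_BQ_{f_1}\cdots Q_{f_{i-1}}f_i}=\ol{Q_{f_1'}\cdots Q_{f_{i-1}'}Q_{B^{i-1}}f_i}=\ol{Q_{f_1'}\cdots Q_{f_{i-1}'}f_i'}\qquad\text{for }1\le i\le k.
\]
This is Lemma~\ref{lem:SH}\ref{it:queue}.

\end{document}
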